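\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\z}{\mathfrak z}
\newcommand{\p}{\mathfrak p}
\newcommand{\n}{\mathfrak n}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\V}{\mathbb V}
\newcommand{\e}{\mathbf e}
\newcommand{\bh}{\mathbf h}
\newcommand{\eps}{\varepsilon}
\newcommand{\sltwo}{\mathfrak{sl}_2}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}

\begin{document}

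\title[The harmonic polynomial of a principal nilpotent pair]
{The harmonic polynomial of a principal nilpotent pair: an elementary approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ginzburg attached to a principal nilpotent pair in a semisimple Lie algebra two simple modules over the Weyl group and an alternating polynomial on two copies of a Cartan subalgebra. He proved that, apart from one pair in type $E_7$, the modules differ by the sign character and the polynomial is a non-zero harmonic generator of their tensor product. We prove this theorem without the Springer correspondence, tables of nilpotent orbits, or the classification of principal nilpotent pairs. Young's argument reduces it to the uniqueness of a double coset. A comparison of lengths shows that a second double coset would force a symmetry of the pair, and the trace of that symmetry singles out $E_7$.
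\end{abstract}

\maketitle

\begin{center}\textbf{Table of Contents}\end{center}
\begin{quote}
1. The bigrading of a principal nilpotent pair\\
2. The harmonic polynomial\\
3. A second double coset\\
4. The trace of an involution
\end{quote}

\setcounter{section}{-1}
\section{Introduction.}

Throughout, $\g$ is a semisimple Lie algebra of rank $r$ over $\C$, with adjoint group $G$, Weyl group $W$ and Killing form $\langle\,,\rangle$. Centralizers in $\g$ are denoted by $\z(\cdot)$.

A principal nilpotent pair $\e=(e_1,e_2)$, in the sense of Ginzburg \cite{G1}, determines two parabolic subgroups $W^1,W^2\subset W$, two simple $W$-modules $E_1,E_2$, and a polynomial $\Delta_\e$. For $\g=\mathfrak{sl}_n$ the pair comes from a Young diagram. The subgroups are then the stabilizers of its rows and of its columns, the modules are the Specht modules of the diagram and of its transpose, and $\Delta_\e$ is the Garsia--Haiman determinant. Theorem 4.4 of \cite{G1}, restated below as Theorem \ref{main}, says that for any $\g$ one has $E_2\simeq E_1\otimes\eps$, where $\eps$ is the sign character, and that $\Delta_\e$ spans the sign-subspace of $E_1\otimes E_2$. One pair in type $E_7$ has to be excluded. The theorem is used in \cite{G2} to describe the socle of a Gorenstein algebra attached to $\e$.

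The difficult point is the isomorphism $E_2\simeq E_1\otimes\eps$. Both proofs of it in \cite{G1} identify $E_1,E_2$ with Springer representations. The first then consults tables of induced orbits and of the Springer correspondence. The second uses Spaltenstein duality, a theorem of Barbasch and Vogan, and the behaviour of special representations under the sign twist, which is known case by case. We are not aware of a later proof.

The proof given here uses representations of $\sltwo$, Mackey's formula, and Cartan's list of involutions. Section 1 establishes, from the definition, all that we need about principal nilpotent pairs. In Section 2 we deduce the theorem from the statement that only one double coset $W^1wW^2$ satisfies $W^1\cap wW^2w^{-1}=\{1\}$. In Section 3 we show that if there is a second such coset, then the semisimple pair associated to $\e$ is $W$-conjugate to its negative. In Section 4 this symmetry yields an involution of $\g$ whose trace lies strictly between $-r$ and $r$. Outside the orthogonal algebras, which are treated directly, there is only one involution of the required kind, and it occurs in $E_7$. The argument is not entirely case-free: the two inspections that remain, for $E_7$ and for $\mathfrak{so}_N$, are carried out in full.

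The following ideas come from earlier work. The results of Section 1 are essentially contained in \cite[\S\S1, 3]{G1}, and our proofs are shortened forms of Ginzburg's. The ordering of the roots is the one used by Panyushev \cite{P}. The inequality in Lemma \ref{spin}(ii) belongs to the theory of good gradings of Elashvili--Kac \cite{EK} and Brundan--Goodwin \cite{BG}. Section 2 is Young's classical argument; see \cite{HM} for a version for Weyl groups. Its closest precedent is \cite[Corollary 4.16]{G1}, where the isomorphism is obtained through Springer theory under a hypothesis equivalent to the uniqueness of the double coset. Involutions attached to principal nilpotent pairs were used by Panyushev and Yakimova \cite[\S5]{PY} for another purpose. The rows and columns in the orthogonal case are those of Elashvili and Panyushev \cite{EP}. The contribution of this paper is the proof of uniqueness in Sections 3 and 4.

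\section{The bigrading of a principal nilpotent pair.}

\begin{definition}
A commuting pair $\e=(e_1,e_2)$ in $\g$ is a \emph{principal nilpotent pair} if $\dim\z(\e)=r$ and $(t_1e_1,t_2e_2)$ is $G$-conjugate to $\e$ for all $t_1,t_2\in\C^*$. An \emph{associated semisimple pair} is a pair $\bh=(h_1,h_2)$ of commuting semisimple elements with $[h_i,e_j]=\delta_{ij}e_j$.
\end{definition}

Associated pairs exist. Indeed, the algebraic group of triples $(t_1,t_2,g)$ with $g\,e_i=t_ie_i$ maps onto $\C^*\times\C^*$. Hence so does a maximal torus of it, and $h_1,h_2$ are obtained from the Lie algebra of that torus. The relations show that $e_1,e_2$ are nilpotent.

Fix $\e$ and any associated $\bh$. Let $\g_{p,q}$ be the subspace where $\ad h_1=p$ and $\ad h_2=q$. A star in place of an index means the sum over that index. \emph{Every statement below has a counterpart with the indices $1$ and $2$ interchanged, and we use both.}

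\begin{lemma}\label{quad}
\textup{(i)} $\h:=\z(\bh)$ is a Cartan subalgebra, and $\g_{p,q}=0$ unless $p,q\in\Z$.

\textup{(ii)} $\z(\e)\subset\bigoplus_{p,q\ge0}\g_{p,q}$, and $\z(\e)\cap\h=0$.

\textup{(iii)} The component of $\e$ in each simple factor of $\g$ is a principal nilpotent pair.
\end{lemma}

\begin{proof}
The automorphism $u_s=\exp(s\ad(e_1+e_2))$ sends $h_i$ to $h_i-se_i$. So $u_s\h=\z(\e-s^{-1}\bh)$ for $s\ne0$, and the limit of these subspaces as $s\to\infty$ lies in $\z(\e)$. Since $\h$ is a Levi subalgebra, $\dim\h\ge r$. Therefore $\h$ is a Cartan subalgebra and the limit equals $\z(\e)$. The limit may be taken in each simple factor separately, which gives (iii).

Call a subspace \emph{stable} if $\ad e_1$ and $\ad e_2$ preserve it. By the above, a stable subspace containing $\h$ contains $\z(\e)$. Also, a non-zero stable subspace meets $\z(\e)$ non-trivially, as the two operators are nilpotent and commute. The first fact gives $\z(\e)\subset\bigoplus_{p,q\in\Z_{\ge0}}\g_{p,q}$. The second then shows that the sum of the $\g_{p,q}$ with $(p,q)\notin\Z^2$ is zero. Finally, if $y\in\z(\e)\cap\h$, then $\g=\z(y)\oplus[y,\g]$ is a sum of stable subspaces, and the first contains $\h$. Hence $[y,\g]=0$ and $y=0$.
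\end{proof}

\begin{lemma}\label{lef}
We have $\z(e_1)\subset\bigoplus_{p\ge0}\g_{p,*}$, and $[e_1,\g_{p,*}]=\g_{p+1,*}$ for $p\ge0$. Consequently $\dim\z(e_1)=\dim\z(h_1)$.
\end{lemma}

\begin{proof}
The space $\z(e_1)\cap\g_{p,*}$ is stable, so it vanishes for $p<0$ by Lemma \ref{quad}(ii). Surjectivity follows by duality with respect to the Killing form. Thus $\z(e_1)$ is the kernel of a surjection $\bigoplus_{p\ge0}\g_{p,*}\to\bigoplus_{p\ge1}\g_{p,*}$.
\end{proof}

Let $R$ be the root system of $(\g,\h)$, and $T\subset G$ the torus with Lie algebra $\h$. Put
\[
\g^1=\z(h_2),\qquad \g^2=\z(h_1).
\]
Let $R^i$ and $W^i$ be the root system and Weyl group of $\g^i$. Thus $W^1$ is the stabilizer of $h_2$ in $W$, and $W^2$ that of $h_1$. No root of $R^i$ vanishes on $h_i$. Let $R^i_+$ be the set of those which are positive on $h_i$, and define
\[
\rho_i=\tfrac12\sum_{\alpha\in R^i_+}\alpha^\vee,\qquad c_i=h_i-\rho_i .
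\]

Call $\alpha\in R$ positive if $\alpha(h_2)>0$ or $\alpha\in R^1_+$. Let $\alpha_1,\dots,\alpha_r$ be the simple roots and $\omega_1^\vee,\dots,\omega_r^\vee$ the fundamental coweights. The $\alpha_j$ with $j$ in the set $J=\{j\mid\alpha_j(h_2)=0\}$ form a base of $R^1$. For $j\notin J$, let $V_j\subset\g$ be the simple $\g^1$-module with lowest weight $\alpha_j$, and put $m_j=-\alpha_j(c_1)$. We say that an $\sltwo$-module \emph{contains spin} $s$ if it has a simple summand of dimension $2s+1$.

\begin{lemma}\label{spin}
\textup{(i)} We have $\alpha_j(h_1)=1$ for $j\in J$, and $\alpha_j(h_2)=1$ for $j\notin J$. The element $c_1$ is central in $\g^1$, and $e_1$ is a principal nilpotent of $\g^1$, lying in an $\sltwo$-triple $(e_1,2\rho_1,f_1)$ in $\g^1$. Spins below refer to this triple.

\textup{(ii)} If $c_1$ acts by the scalar $-y$ on a $\g^1$-submodule of $\g$ containing spin $s$, then $s-y\in\Z_{\ge0}$.

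\textup{(iii)} We have $e_2=\sum_{j\notin J}e_{2,j}$, where $e_{2,j}\in V_j$ is a non-zero highest vector of spin $m_j$. The number $m_j$ is the least spin contained in $V_j$. In particular $2m_j\in\Z_{\ge0}$, and the element $-c_1=\sum_{j\notin J}m_j\omega_j^\vee$ is dominant.
\end{lemma}

\begin{proof}
(i) By Lemma \ref{lef} and its counterpart, a root $\alpha$ is a sum of two positive roots if $\alpha(h_2)\ge2$, or if $\alpha\in R^1$ and $\alpha(h_1)\ge2$. This gives the values on simple roots, and shows that $c_1$ is central in $\g^1$. The space $\g_{1,0}$ is spanned by the simple root vectors of $\g^1$. As $[e_1,\h]=\g_{1,0}$, each of them occurs in $e_1$ with a non-zero coefficient. The remaining claims follow.

(ii) A highest vector of spin $s$ lies in $\z(e_1)$ and has $h_1$-weight $s-y$. Apply Lemma \ref{lef}.

(iii) By (i), $\g_{*,1}=\bigoplus_{j\notin J}V_j$. No component $e_{2,j}$ vanishes, because $[e_2,\g^1]=\g_{*,1}$. Each component commutes with $e_1$ and $h_1$, so it is a highest vector of $\rho_1$-weight $m_j$. Minimality follows from (ii).
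\end{proof}

\begin{lemma}\label{rigid}
The torus $T$ acts simply transitively on the set of principal nilpotent pairs to which $\bh$ is associated. The conjugacy class of $\e$ is determined by the subset $J$ of the Dynkin diagram.
\end{lemma}

\begin{proof}
The operator $\ad e_2$ has $r$ Jordan blocks on $\z(e_1)$. Choose a bihomogeneous Jordan basis. Each block has at most one vector in $\g_{*,0}=\g^1$, while $\dim(\z(e_1)\cap\g^1)=r$. So every block has such a vector, and therefore
\[
\z(e_1)\cap\g_{0,1}=[e_2,\z(e_1)\cap\h]\subset\bigoplus_{j\notin J}\C e_{2,j}.
\]
Let $\e'$ be another pair as in the lemma. Write $e_1'$ in terms of the simple root vectors of $\g^1$, and $e_2'$ in terms of the $V_j$. The characters $\alpha_1,\dots,\alpha_r$ identify $T$ with $(\C^*)^r$. There is exactly one choice of the coordinates $j\in J$ which carries $e_1'$ to $e_1$. Once $e_1'=e_1$, we have $e_2'=\sum t_je_{2,j}$ with all $t_j\ne0$, and exactly one choice of the other coordinates carries $e_2'$ to $e_2$. Finally, $J$ determines $\bh$ by Lemma \ref{spin}(i),(iii).
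\end{proof}

\section{The harmonic polynomial.}

\begin{definition}
A principal nilpotent pair in a simple Lie algebra is \emph{exceptional} if $\g$ has type $E_7$ and both $\g^1$ and $\g^2$ have type $A_4+A_1$. A pair in a semisimple Lie algebra is \emph{non-exceptional} if none of its components in the simple factors is exceptional.
\end{definition}

This agrees with \cite[Definition 4.1]{G1}; see Remark \ref{sharp}.

By means of the Killing form we regard the symmetric algebra $S\h$ as the algebra of polynomials on $\h$. Put
\[
d_i=\#R^i_+,\qquad \pi_i=\prod_{\alpha\in R^i_+}\alpha^\vee,\qquad E_i=\C[W]\,\pi_i\subset S^{d_i}\h,
\]
\[
\Delta_\e=\frac1{d_1!\,d_2!}\sum_{w\in W}\eps(w)\,w\big(h_1^{d_1}\otimes h_2^{d_2}\big)\in S^{d_1}\h\otimes S^{d_2}\h .
\]
A polynomial on $\h\oplus\h$ is \emph{harmonic} if it is killed by all differential operators with constant coefficients and no constant term that are invariant under the diagonal action of $W$.

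\begin{theorem}[Ginzburg]\label{main}
Let $\e$ be a non-exceptional principal nilpotent pair. Then:

\textup{(i)} $E_2\simeq E_1\otimes\eps$.

\textup{(ii)} The polynomial $\Delta_\e$ is non-zero and harmonic.

\textup{(iii)} The $W\times W$-module generated by $\Delta_\e$ is $E_1\otimes E_2$. The subspace of $E_1\otimes E_2$ on which the diagonal $W$ acts by $\eps$ is the line $\C\Delta_\e$.
\end{theorem}

We deduce this from the following statement, whose proof occupies Sections 3 and 4.

\begin{theorem}\label{coset}
If $\e$ is non-exceptional and $W^1\cap wW^2w^{-1}=\{1\}$, then $w\in W^1W^2$.
\end{theorem}

The group $W^1\cap wW^2w^{-1}$ is the stabilizer of the two vectors $h_2$ and $wh_1$. It is thus generated by the reflections in the roots vanishing on both. In particular it is trivial for $w=1$, and it is trivial whenever $\eps$ is trivial on it.

\begin{proof}[Proof of Theorem \ref{main}]
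Call a vector \emph{skew} under a subgroup of $W$ if the subgroup acts on it by $\eps$. A $W^i$-skew polynomial is divisible by $\pi_i$. Hence there is no non-zero one of degree less than $d_i$, and those of degree $d_i$ are the multiples of $\pi_i$. So every $W$-endomorphism of $E_i$ multiplies the generator $\pi_i$ by a scalar, and $E_i$ is simple, as observed by Macdonald \cite{M}. It is defined over $\mathbb R$, hence self-dual. Note also that $\pi_i(h_i)\ne0$.

(i) By Mackey's formula and Theorem \ref{coset},
\begin{equation}\label{hom}
\dim\Hom_W\big(\Ind_{W^1}^W\eps,\ \Ind_{W^2}^W\mathbf 1\big)=1 .
\end{equation}
So these two induced modules have only one simple constituent in common. The module $E_1$ occurs in both: it contains the $W^1$-skew vector $\pi_1$, and evaluation at $h_1$ is a non-zero $W^2$-invariant functional on it. Symmetrically, $E_2$ occurs in $\Ind_{W^2}^W\eps$ and in $\Ind_{W^1}^W\mathbf 1$. Thus $E_2\otimes\eps$ is also a common constituent, and (i) follows.

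(ii), (iii) Consider the sum $\sum_w\eps(w)\,w(h_1^a\otimes h_2^b)$, and sum first over $W^1$, which fixes $h_2$. We find that it vanishes for $a<d_1$ and lies in $E_1\otimes S^b\h$ for $a=d_1$. Together with the symmetric statement, this gives $\Delta_\e\in E_1\otimes E_2$. It also gives harmonicity, because a bihomogeneous invariant operator without constant term turns $\Delta_\e$ into a multiple of such a sum with $a<d_1$ or $b<d_2$.

By (i), the $W$-skew elements of $E_1\otimes E_2$ form a line $\C D$, and $D$ defines a bijection $E_2^*\to E_1$. Evaluation at $h_2$ is a non-zero element of $E_2^*$, so the polynomial $D(\,\cdot\,,h_2)\in E_1$ is non-zero. It is $W^1$-skew, hence a multiple of $\pi_1$. Therefore $D(h_1,h_2)\ne0$. Now use the $W$-invariant bilinear form on $S^d\h$ given by $(x^d,f)=f(x)$ for $x\in\h$. We get
\[
(\Delta_\e,D)=\frac{|W|}{d_1!\,d_2!}\,D(h_1,h_2)\ne0 .
\]
Thus $\Delta_\e$ is a non-zero multiple of $D$. It generates $E_1\otimes E_2$, which is a simple $W\times W$-module.
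\end{proof}

\section{A second double coset.}

By Lemma \ref{quad}(iii) it suffices to prove Theorem \ref{coset} for each simple factor. \emph{From now on $\g$ is simple.} Recall that then $\langle\omega_j^\vee,\omega_k^\vee\rangle>0$ for all $j,k$.

\begin{lemma}\label{length}
Let $x\in\Aut(R)\,h_1$, and suppose that no root of $R^1$ vanishes on $x$. Then $x$ is $W^1$-conjugate to $\rho_1+c_1$ or to $\rho_1-c_1$.
\end{lemma}

\begin{proof}
After applying an element of $W^1$, we may assume that $\alpha_j(x)\ge1$ for $j\in J$. Write $x=\varphi h_1$, where $\varphi\in\Aut(\g)$ normalizes $\h$. Let $\p$ and $\n$ be the sums of the eigenspaces of $\ad x$ with non-negative, respectively positive, eigenvalues. Let $P\subset G$ be the parabolic subgroup with Lie algebra $\p$.

Both $e_1$ and $\varphi e_1$ lie in $\n$. If $u$ is either of them, Lemma \ref{lef} gives $\dim\z(u)=\dim\z(x)=\dim\p-\dim\n$. It follows that $\ad u:\p\to\n$ is onto and that $\z(u)\subset\p$. In particular the $P$-orbits of $e_1$ and $\varphi e_1$ are both open in $\n$, so $e_1=g\varphi e_1$ for some $g\in P$.

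The element $x'=gx=g\varphi h_1$ lies in $x+\n$ and satisfies $[x',e_1]=e_1$. Thus $x'-\rho_1$ belongs to $\z(e_1)$, and so is orthogonal to $\rho_1\in[e_1,\g]$. As $\n\perp\h$, we obtain $\langle x-\rho_1,\rho_1\rangle=0$. But this number is a combination, with positive coefficients, of the numbers $\alpha_j(x)-1\ge0$, $j\in J$. Hence they all vanish, that is,
\[
x=\rho_1+c,\qquad c=\sum_{j\notin J}a_j\omega_j^\vee .
\]

The module $V_j$ and the dual module, spanned by the opposite root vectors, both contain spin $m_j$. The corresponding highest vectors lie in $\z(e_1)\subset\p$ and have $x$-weights $m_j\pm a_j$. Therefore $|a_j|\le m_j$. On the other hand, $x$ and $h_1$ have the same length, and $c,c_1$ are orthogonal to $\rho_1$. So
\[
0=\langle c_1,c_1\rangle-\langle c,c\rangle=\sum_{j,k\notin J}(m_jm_k-a_ja_k)\,\langle\omega_j^\vee,\omega_k^\vee\rangle .
\]
No term is negative. Hence $a_ja_k=m_jm_k$ for all $j,k$, which means that $c=\pm c_1$.
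\end{proof}

\begin{proposition}\label{second}
Suppose that $W^1\cap wW^2w^{-1}=\{1\}$ for some $w\notin W^1W^2$. Then
\begin{equation}\label{sym}
c_1\ne0,\qquad c_2\ne0,\qquad\text{and}\qquad v\bh=-\bh\ \text{ for some }v\in W .
\end{equation}
\end{proposition}

\begin{proof}
Lemma \ref{length} applies to $x=wh_1$. Since $w\notin W^1W^2$, the element $wh_1$ is not $W^1$-conjugate to $h_1=\rho_1+c_1$. So $c_1\ne0$ and $wh_1$ is $W^1$-conjugate to $\rho_1-c_1$. The longest element of $W^1$ takes the latter to $-h_1$. Thus $w_1wh_1=-h_1$ for some $w_1\in W^1$. Symmetrically, $c_2\ne0$ and $w_2w^{-1}h_2=-h_2$ for some $w_2\in W^2$. Take $v=w_1ww_2^{-1}$.
\end{proof}

\section{The trace of an involution.}

In view of Proposition \ref{second}, the following result completes the proof of Theorem \ref{coset}, and with it that of Theorem \ref{main}.

\begin{proposition}\label{exc}
If \eqref{sym} holds, then $\e$ is exceptional.
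\end{proposition}

Assume \eqref{sym} until the end of the proof. Then $h_1,h_2\ne0$. Also $e_1,e_2\ne0$, since $e_i=0$ would give $h_i\in\z(\e)\cap\h$.

\begin{lemma}\label{trace}
There is an involution $\tau\in\Aut(\g)$ which acts on $\h$ as $-v$ and satisfies
\[
-r<\tr\tau\le r-2 .
\]
If $\tr\tau=r-2$, then $m_j\ne0$ for all $j\notin J$.
\end{lemma}

\begin{proof}
Lift $-v\in\Aut(R)$ to an automorphism $\tau$ of $\g$. It fixes $\bh$, so by Lemma \ref{rigid} we can adjust it by an element of $T$ to get $\tau\e=-\e$. Since $v^2$ fixes $\bh$, we have $v^2=1$. Hence $\tau^2$ is an element of $T$ fixing $\e$, and $\tau^2=1$ by the same lemma.

If an involution $\tau$ of a finite-dimensional space $U$ anticommutes with an operator $A$, then
\[
2\tr(\tau|U)=\tr(\tau|\Ker A)+\tr(\tau|\Coker A).
\]
This is because $A$ induces an isomorphism $U/\Ker A\to AU$ that changes the sign of $\tau$. Apply the formula to $\ad e_1$ on $\g$. The kernel and cokernel are dual under the Killing form, so $\tr\tau=\tr(\tau|\z(e_1))$. Apply it again to $\ad e_2$ on $\z(e_1)$. The kernel $\z(\e)$ and the cokernel $Q=\z(e_1)/[e_2,\z(e_1)]$ both have dimension $r$. We obtain
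\[
\tr\tau=r-n_1-n_2,
\]
where $n_1$ and $n_2$ are the multiplicities of the eigenvalue $-1$ in $\z(\e)$ and in $Q$.

The elements $e_1,e_2$ show that $2\le n_1\le r$. The element $h_2\in\z(e_1)$ is fixed by $\tau$. It does not lie in $[e_2,\g]$, because $c_2\in\z(e_2)$ and $\langle h_2,c_2\rangle=\langle c_2,c_2\rangle\ne0$. So $n_2<r$, and the inequalities follow.

If $\tr\tau=r-2$, then $n_2=0$. The functional $\langle\,\cdot\,,e_2\rangle$ on $\z(e_1)$ factors through $Q$ and changes sign under $\tau$, so it is zero. Suppose that $m_j=0$. Then $e_{2,j}$ is a non-zero $\sltwo$-invariant of $V_j$, and it pairs non-trivially with an $\sltwo$-invariant $f$ of the dual module in $\g_{*,-1}$. This gives $f\in\z(e_1)$ and $\langle f,e_2\rangle\ne0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{exc}]
We count $B_2$ as $C_2$, $D_3$ as $A_3$, and $A_1$ as $C_1$.

\smallskip
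\emph{Step 1: $\g$ is not $\mathfrak{so}_N$ with $N\ge7$.} In types $A_r$ ($r\ge2$) and $E_6$ the involution $\tau$ is outer, since $-v\notin W$. In the other types all automorphisms are inner. By Cartan's classification of involutions \cite[Ch.~X]{H}, the fixed subalgebra $\g^\tau$ is one of those listed below. The last column is $\tr\tau=2\dim\g^\tau-\dim\g$.
\[
\begin{array}{l|l|l}
\g&\g^\tau&\tr\tau\\ \hline
A_r&\mathfrak{so}_{r+1};\ \ \mathfrak{sp}_{r+1}&-r;\ \ r+2\\
C_r&\mathfrak{gl}_r;\ \ \mathfrak{sp}_{2a}\oplus\mathfrak{sp}_{2b}&-r;\ \ r+2(a-b)^2\\
G_2&2A_1&-2\\
F_4&C_3+A_1;\ \ B_4&-4;\ \ 20\\
E_6&C_4;\ \ F_4&-6;\ \ 26\\
E_7&A_7;\ \ D_6+A_1;\ \ E_6+\C&-7;\ \ \mathbf 5;\ \ 25\\
E_8&D_8;\ \ E_7+A_1&-8;\ \ 24
\end{array}
\]
Lemma \ref{trace} leaves only the entry $5$. Hence $\g$ has type $E_7$ and $2m_j\ge1$ for all $j\notin J$.

It remains to find $J$. Number the nodes so that $1,3,4,5,6,7$ is a chain and $2$ is joined to $4$. The highest root $\sum k_j\alpha_j$ has coefficients $(2,2,3,4,3,2,1)$ and is the first fundamental weight. Let $M$ be the $\g^1$-module generated by its root vector. Let $K$ be the connected component of $J$ containing the node $1$, with $K=\emptyset$ if $1\notin J$. As $c_1\ne0$, some node lies outside $J$. By Lemma \ref{spin}(ii),
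\begin{equation}\label{top}
0<\sum_{j\notin J}k_j\cdot2m_j\le2s\qquad\text{for every spin $s$ contained in }M .
\end{equation}

We use two classical facts \cite{D}. A principal $\sltwo$ of $E_6$ lies in $F_4$, so it has an invariant in $\C^{27}$. A principal $\sltwo$ of $\mathfrak{sl}_7$ lies in $G_2$, so it has an invariant in $\Lambda^3\C^7$.

If $K$ is empty or of type $D_5$ or $E_6$, then $M$ is $\C$, $\C^{10}$ or $\C^{27}$. Each contains spin $0$, contrary to \eqref{top}. So $K$ is a chain of $k$ nodes starting at $1$, the module $M$ is $\C^{k+1}$, and $2s=k$. There are seven such chains. The modules $V_j$ are named up to duality.
\begin{itemize}
\item $K=\{1\}$, $\{1,3\}$, $\{1,3,4\}$. The nodes adjacent to $K$ contribute at least $3,4,5$, respectively, to the sum. This exceeds $k$.
\item $K=\{1,3,4,5\}$. The spins in $V_2=\Lambda^2\C^5$ are integers, so the nodes $2$ and $6$ contribute at least $4+2>k$.
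\item $K=\{1,3,4,5,6\}$. Here $V_7=\C^6$, so the nodes $7$ and $2$ contribute at least $5+2>k$.
\item $K=\{1,3,4,5,6,7\}$. Here $V_2=\Lambda^3\C^7$, so $m_2=0$, which has been excluded.
\item $K=\{1,3,4,2\}$. From $3\cdot2m_5\le4$ we get $m_5=\frac12$. Now $V_5=\Lambda^2\C^5\otimes\C^b$, where $b-1\le2$ is the size of the component of $J$ containing $6$ (zero if $6\notin J$). A half-integral spin requires $b=2$.
\end{itemize}
Thus $J=\{1,2,3,4,6\}$, and $\g^1$ has type $A_4+A_1$. Condition \eqref{sym} is symmetric in the two indices, so $\g^2$ has the same type, and $\e$ is exceptional.

\smallskip
\emph{Step 2: $\g=\mathfrak{so}(\V)=\Lambda^2\V$ with $\dim\V\ge7$.} We show that \eqref{sym} is impossible. Call the eigenspaces $X_q$ of $h_2$ in $\V$ \emph{rows}, and the eigenspaces of $h_1$ \emph{columns}. Let $q_0>0$ be the largest eigenvalue of $h_2$, and call the rows $X_{\pm q_0}$ \emph{extreme}; similarly for columns. We have
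\[
\g^1=\mathfrak{so}(X_0)\oplus\bigoplus_{q>0}\mathfrak{gl}(X_q).
\]
For $q\ne0$ the row $X_q$ is a simple $\sltwo$-module, on which $c_1$ acts by a scalar. The eigenvalues of $\rho_1$ in $X_0$ are integers. Since $-c_1$ is dominant and non-zero, $c_1$ acts on $X_{q_0}$, which contains the highest weight vector of $\V$, by a scalar $-y<0$.

\emph{The element $c_1$ vanishes on the non-extreme rows.} Let $x$ be obtained from $h_1$ by changing its sign on $X_{q_0}\oplus X_{-q_0}$. It satisfies the hypotheses of Lemma \ref{length}. So its orthogonal projection to the centre of $\g^1$ is $\pm c_1$. This projection equals $-c_1\ne0$ on the extreme rows and $c_1$ on the others, whence the claim.

\emph{The extreme rows are one-dimensional.} Suppose that $n=\dim X_{q_0}\ge2$. The submodule $\Lambda^2X_{q_0}\subset\g$ contains spin $0$ if $n$ is even, and spin $1$ if $n$ is odd. On it, $c_1$ acts by $-2y$. By Lemma \ref{spin}(ii), $n$ is odd and $y=\frac12$. So the eigenvalues of $h_1$ in $X_{q_0}$ lie in $\frac12+\Z$. As $\V$ is simple and the roots are integral on $h_1$, the same holds in all of $\V$. On the non-extreme rows $h_1=\rho_1$. Hence $X_0=0$, and the other non-extreme rows have even dimension. It follows that $\g$ has type $D_r$ with $r=\sum_{q>0}\dim X_q$ odd. The Pfaffian is then a $W$-invariant of odd degree which does not vanish at $h_1$. This contradicts $vh_1=-h_1$.

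By symmetry, $c_2$ vanishes on the non-extreme columns, and the extreme columns are one-dimensional. Write $X_{\pm q_0}=\C\xi_\pm$, so that $h_1\xi_\pm=\mp y\,\xi_\pm$. In the column containing $\xi_+$, the element $h_2$ has the eigenvalue $q_0$ but not $-q_0$. The spectrum of $\rho_2$ in a column is symmetric about zero, so $c_2$ does not vanish on this column. The column is therefore extreme, and so is the dual one, which contains $\xi_-$. Thus each of $\xi_\pm$ spans both its row and its column. Since $e_1$ preserves rows, $e_2$ preserves columns, and both are nilpotent, they kill $\xi_\pm$. Then $\xi_+\wedge\xi_-$ is a non-zero element of $\z(\e)\cap\h$, contradicting Lemma \ref{quad}(ii).
\end{proof}

\begin{remark}\label{sharp}
The exception is necessary. For an exceptional pair $d_1+d_2=22$ is even, while $-1\in W(E_7)$ has sign $-1$. Hence $\Delta_\e=0$. By the argument of Section 2, the conclusion of Theorem \ref{coset} fails for such a pair. So \eqref{sym} holds, and $J=\{1,2,3,4,6\}$ by Step 1. By Lemma \ref{rigid}, any two exceptional pairs are therefore conjugate. As $e_i$ is principal in $\g^i$, they form the class excluded in \cite{G1}, whose two members both have type $A_4+A_1$. The existence of this class, shown in the appendix to \cite{G1}, has not been used.
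\end{remark}

\begin{remark}
By \cite[Proposition 4.14]{G1}, equality \eqref{hom} is equivalent to the additional hypothesis under which Corollary 4.16 and Proposition 4.17 of that paper are stated. Theorem \ref{coset} shows that this hypothesis holds for every non-exceptional pair.
\end{remark}

\begin{thebibliography}{HM}

\bibitem[BG]{BG} J. Brundan, S. M. Goodwin, \emph{Good grading polytopes}, Proc. London Math. Soc. \textbf{94} (2007); arXiv:math/0510205.

\bibitem[D]{D} E. B. Dynkin, \emph{Semisimple subalgebras of semisimple Lie algebras}, Mat. Sbornik \textbf{30} (1952), 349--462.

\bibitem[EK]{EK} A. G. Elashvili, V. G. Kac, \emph{Good gradings of simple Lie algebras}, arXiv:math-ph/0312030.

\bibitem[EP]{EP} A. G. Elashvili, D. I. Panyushev, \emph{A classification of the principal nilpotent pairs in simple Lie algebras and related problems}, J. London Math. Soc. \textbf{63} (2001); arXiv:math/9909082.

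\bibitem[G1]{G1} V. Ginzburg, \emph{Principal nilpotent pairs in a semisimple Lie algebra 1}, with an appendix by A. Elashvili and D. Panyushev, Invent. Math. \textbf{140} (2000); arXiv:math/9903059. Statement numbers refer to the arXiv version.

\bibitem[G2]{G2} V. Ginzburg, \emph{Isospectral commuting variety, the Harish-Chandra $\mathcal D$-module, and principal nilpotent pairs}, Duke Math. J. \textbf{161} (2012); arXiv:1108.5367.

\bibitem[HM]{HM} S. Hal{\i}c{\i}o\u{g}lu, A. O. Morris, \emph{Specht modules for Weyl groups}, arXiv:math/0312102.

\bibitem[H]{H} S. Helgason, \emph{Differential geometry, Lie groups, and symmetric spaces}, Academic Press, 1978.

\bibitem[M]{M} I. G. Macdonald, \emph{Some irreducible representations of Weyl groups}, Bull. London Math. Soc. \textbf{4} (1972), 148--150.

\bibitem[P]{P} D. I. Panyushev, \emph{Nilpotent pairs in semisimple Lie algebras and their characteristics}, Internat. Math. Res. Notices (2000); arXiv:math/9906049.

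\bibitem[PY]{PY} D. Panyushev, O. Yakimova, \emph{Symmetric pairs and associated commuting varieties}, Math. Proc. Cambridge Philos. Soc. \textbf{143} (2007); arXiv:math/0601534.

\end{thebibliography}

\end{document}
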